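# Convergence complexity of Gibbs samplers for the Horseshoe in high-dimensional regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbs samplers for the Horseshoe posterior are known to be geometrically ergodic under various conditions, but these results do not say how many iterations are needed in high dimensions. We study this question for a Gaussian design with $n$ observations, $p$ predictors and $s$ signals. The error variance is unknown, and the global shrinkage parameter has a half-Cauchy prior, which need not be truncated. First, we show that the spectral gap is at most $(n/p)^{cn}$ when $Cn\le p\le n^A$, even if the response is pure noise. Second, we show that when $n\ge s\,\mathrm{polylog}(p)$, the same samplers started from the lasso mix in $sp\,\mathrm{polylog}(p)$ iterations, and their stationary autocovariances decay on the time scale $p\,\mathrm{polylog}(p)$. Finally, we show that some variable inclusion indicator stays correlated for $p/(s\,\mathrm{polylog}(p))$ iterations, so the linear dependence on $p$ cannot be removed.

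## 1. Introduction

We work with the regression model $y=X\beta+\sigma\varepsilon$, which has $n$ observations, $p\ge n$ predictors, standard normal errors and unknown $(\beta,\sigma^2)$. When $\beta$ is believed to be sparse, a standard choice is the Horseshoe prior [9]:

$$
\begin{gathered}
\beta_j\mid\lambda,\tau,\sigma\sim N(0,\sigma^2\tau^2\lambda_j^2),\qquad \lambda_j\sim C^+(0,1)\quad\text{independently for }j=1,\dots,p,\\
\tau\sim C^+(0,\tau_0)\text{ restricted to }[T,\infty),\qquad \sigma^2\sim\text{Inverse-Gamma}(a,b).
\end{gathered}\tag{1.1}
$$

The default is $T=0$. Much of the appeal of this prior is computational. It avoids a search over $2^p$ models, and a Gibbs iteration costs $O(n^2p)$ operations [4, 11, 16, 20]. How much this is worth depends on the number of iterations required.

The existing theory concerns geometric ergodicity. For a kernel $P$ with stationary distribution $\pi$, this is a bound

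$$
\|P^k(x,\cdot)-\pi\|_{\rm TV}\le C(x)\gamma^k,\qquad\gamma<1. \tag{1.2}
$$

Johndrow, Orenstein and Bhattacharya [16] proved it for their two-block sampler (the JOB sampler) with truncated local and global parameters. Biswas et al. [6] removed the local truncation. Bhattacharya, Khare and Pal [5], whose paper is our starting point, treated a variant with latent variables (the BKP sampler). Their result covers (1.1) for every $T>0$. Hamura [15] weakened the conditions on the global prior for related samplers. None of these results determines how convergence depends on $n$ and $p$, the question called convergence complexity in [22].

**Contribution #1**: We show that the rate in (1.2) is extremely poor in the usual benchmark setting. For a Gaussian design with $Cn\le p\le n^A$ and any sparse truth, every valid $\gamma$ satisfies $\gamma\ge1-(n/p)^{cn}$ (Theorem 2.1). No refinement of the drift and minorization method can therefore give a useful rate. The cause is a family of overfitted configurations, in which irrelevant predictors explain most of the noise and $\sigma$ is small. Bottlenecks in sparse regression are known when $n$ is too small for efficient recovery [10, 14], and for an untruncated spike-and-slab example [26]. Ours are present however easy the estimation problem is.

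Polynomial mixing bounds are available for the Bayesian lasso [12, 18], where log-concavity can be used. For spike-and-slab priors there are results under conditions on the design [1, 26], and a purpose-built sampler that needs $n\ge s^{3/2}\,\mathrm{polylog}(p)$ Gaussian measurements [17]. The Horseshoe posterior is not log-concave, has no exact zeros, and couples all coordinates through $\tau$.

**Contribution #2**: We show that a sensible starting value avoids the bottlenecks. Suppose $n\ge s\,\mathrm{polylog}(p)$, and put $\tau_*=\max(T,1/p)$. Started from the lasso, the unmodified JOB and BKP samplers mix in $s\,\mathrm{polylog}(p)/\tau_*$ iterations. Their stationary autocovariances decay on the time scale $\mathrm{polylog}(p)/\tau_*$, up to a superpolynomially small error (Theorem 3.1). The result includes the default $T=0$ and needs no minimum signal strength. Its sample size is within logarithmic factors of what estimation requires.

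**Contribution #3**: We show that some inclusion indicator needs $p/(s\,\mathrm{polylog}(p))$ iterations to decorrelate, even in stationarity (Theorem 4.1). The decorrelation time is thus $p/s$ up to logarithmic factors when $T=s/p$. For the default prior it is $p^{1+o(1)}$ whenever $s=p^{o(1)}$.

Section 2 describes the samplers and bounds their geometric rate. Section 3 proves polynomial mixing, and Section 4 proves the lower bound. Appendix A treats the one-dimensional posterior, and Appendix B contains the facts we need about the design and posterior concentration.

## 2. The geometric rate of the Horseshoe Gibbs samplers

### 2.1. The samplers and the data

Write $\Pi$ for the prior, $\pi$ for the posterior, and $\xi_j=\beta_j/(\sigma\tau)$. Following [20], introduce $\nu_j\sim\text{Inverse-Gamma}(1/2,1)$ with $\lambda_j^2\mid\nu_j\sim\text{Inverse-Gamma}(1/2,1/\nu_j)$. Under both $\Pi$ and $\pi$, independently over $j$:

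- given $\lambda$, $1/\nu_j$ is exponential with rate $1+\lambda_j^{-2}$;
- given $(\beta,\sigma,\tau,\nu)$, $\lambda_j^{-2}$ is exponential with rate $1/\nu_j+\xi_j^2/2$;
- given $(\beta,\sigma,\tau)$, $\lambda_j^{-2}$ has density proportional to $e^{-x\xi_j^2/2}/(1+x)$.

Both samplers alternate exact draws from $\pi(U\mid\lambda)$ and $\pi(\lambda\mid U)$. The JOB sampler has $U=(\beta,\sigma,\tau)$, and the BKP sampler has $U=(\beta,\sigma,\tau,\nu)$. It suffices to study the kernel $P$ of the $\lambda$-chain. This kernel is self-adjoint and positive semidefinite [19], with Dirichlet form

$$
\mathcal D(f)=\langle f,(I-P)f\rangle_\pi=\mathbb E_\pi\operatorname{Var}(f\mid U)=\min_g\mathbb E_\pi\{f(\lambda)-g(U)\}^2. \tag{2.1}
$$

Its spectral gap is $\inf_f\mathcal D(f)/\operatorname{Var}_\pi f$, and the spectral theorem gives

$$
\langle f,(I-P^k)f\rangle_\pi\le k\,\mathcal D(f). \tag{2.2}
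$$

Adding $\nu$ to $U$ decreases $\mathcal D$. We prove upper bounds on $\mathcal D$ without $\nu$ and lower bounds with $\nu$, so every theorem holds for both samplers.

**Standing assumptions.** The entries of $X=(x_1,\dots,x_p)$ are i.i.d. $N(0,1/n)$, and $y=X\beta^*+\varepsilon$ with $\varepsilon\sim N(0,I_n)$ independent of $X$. The vector $\beta^*$ is deterministic, with support $S_*$, and

$$
|S_*|\le s,\quad s\ge1,\quad\|\beta^*\|_\infty\le p^A,\quad1\le\tau_0\le p,\quad0\le T\le s/p,\quad p\ge n .
$$

The numbers $a,b>0$ and $A\ge1$ are fixed. Constants $c,C$ depend only on them. "With high probability" refers to $(X,\varepsilon)$ as $n\to\infty$. A design with $N(0,1)$ entries and a standard half-Cauchy prior corresponds to $\tau_0=\sqrt n$. A different true error variance amounts to rescaling $b$. We write $\varphi_v$ for the $N(0,vI_n)$ density.

### 2.2. A bottleneck for the $\lambda$-chain

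In this subsection $s\log p\le n$ and $C_0n\le p\le n^A$, where $C_0$ is a large constant. Put

$$
k=\Big\lfloor\frac n{64A}\Big\rfloor,\quad\alpha=\frac kn,\quad M=\Big\lfloor\frac{p-s}{2k}\Big\rfloor,\quad\varrho=M^{-\alpha},\quad r_0=\varrho^{1-3\alpha},\quad r=\varrho^{1/4}.
$$

Then $M\ge p/n$, $\varrho^n=M^{-k}$ and $\varrho^2\ge n^{-1/32}$. Increasing $C_0$ makes $r$ and $r_0/r$ as small as we wish.

Choose two disjoint *pools* of indices outside $S_*$, each made of $k$ blocks of size $M$. A *candidate* is a set $S$ with one index from each block of one pool. Put $d_S=\sqrt{n/k}\,\mathbf 1_S$, so that $Xd_S\sim N(0,I_n)$. Call $S$ a *fit* if $\|\varepsilon-Xd_S\|\le r_0\sqrt n$. We condition on $\varepsilon$ and assume $n/2\le\|\varepsilon\|^2\le2n$.

The candidates form a sparse regression code. The next proof combines the second moment method, used for such codes in [24], with Frieze's concentration argument [13].

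**Lemma 2.1.** *With high probability each pool contains a fit.*

*Proof.* Let $\sigma_0=e^3\varrho^{1-2\alpha}\le1$ and $W=M^{-k}\sum_S\varphi_{\sigma_0^2}(\varepsilon-Xd_S)$, the sum being over one pool. Then $\mathbb EW=\varphi_{1+\sigma_0^2}(\varepsilon)$. Suppose $|S\cap S'|=\omega k$, and put $\rho=\omega/(1+\sigma_0^2)$. The expected product of the two corresponding terms, divided by $(\mathbb EW)^2$, is

$$
(1-\rho^2)^{-n/2}\exp\Big\{\frac{\|\varepsilon\|^2\rho}{(1+\sigma_0^2)(1+\rho)}\Big\}\le(e^3/\sigma_0)^{n\omega}=M^{(1-2\alpha)\omega k}.
$$

Here we used the convexity of $-\log(1-\rho^2)$ in $\omega\in[0,1]$. For two uniformly chosen candidates, $\omega k$ is Binomial$(k,1/M)$. Hence $\mathbb EW^2/(\mathbb EW)^2\le(1+\varrho^2)^k\le e^{n\varrho^2}$.

By the Paley–Zygmund inequality, $W\ge\mathbb EW/2$ with probability at least $e^{-n\varrho^2}/4$. On that event,

$$
Y:=\min_S\|\varepsilon-Xd_S\|\le Y_0:=\sigma_0\sqrt{2n\{2+\log(1/\sigma_0)\}}.
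$$

Now $Y$ is a 1-Lipschitz function of the standard Gaussian matrix $\sqrt nX$. Gaussian concentration shows first that its median is at most $Y_0+2\varrho\sqrt n$. It then shows that $Y\le Y_0+3\varrho\sqrt n\le r_0\sqrt n$ with probability at least $1-e^{-n\varrho^2/2}$. ∎

For a candidate $S$, let $\beta^S=\beta^*+d_S$ and define

$$
\begin{aligned}
\mathcal A_S&=\{\|\beta-\beta^S\|^2\le r^2n,\ \ p\sigma^2\tau^2\le r^2n\},\\
\mathcal B_S&=\{\text{at least }3k/4\text{ of the }k\text{ largest }\lambda_j,\ j\notin S_*,\text{ have }j\in S\}.
\end{aligned}
$$

These events depend on different blocks of the sampler. For a fit, they almost coincide.

**Lemma 2.2.** *With high probability, every fit satisfies $\pi(\mathcal A_S\triangle\mathcal B_S)\le M^{-cn}\pi(\mathcal A_S)$.*

*Proof.* For an event $E$ let $\mathcal Z(E)=\int_E\varphi_{\sigma^2}(y-X\beta)\,d\Pi$.

*Step 1: the mass of $\mathcal A_S$.* We may assume $\max_j\|x_j\|\le2$. Restrict to $\sigma\in[r_0,2r_0]$ and $\tau\in[n/p,2n/p]$, which has prior probability at least $C^{-n}$. Given these values, the $\beta_j/\sigma$ are i.i.d., with a symmetric density lying between $c\tau/(1+x^2)$ and $C\tau/x^2$.

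Let $\Delta=(\beta-\beta^S)/\sigma$. Consider the product law under which $\Delta_j$ is uniform on $[-1,1]$ for $j\in S\cup S_*$, and otherwise has its prior law conditioned on $[-1,1]$. The prior law of $\Delta$ dominates this product law multiplied by

$$
(c\tau r_0^2)^k\,p^{-Cs}(1-C\tau)^p\ge C^{-n}r_0^{2k}M^{-k}.
$$

Under the product law the $\Delta_j$ are centred and $\sum_j\mathbb E\Delta_j^2\le Cn$. So $\|\Delta\|^2+\|X\Delta\|^2\le Cn$ with probability at least $1/2$. In that case $\mathcal A_S$ holds and, since $S$ is a fit, the likelihood is at least $C^{-n}r_0^{-n}$. Therefore

$$
\mathcal Z(\mathcal A_S)\ge C^{-n}r_0^{2k-n}M^{-k}\ge C^{-n}M^{-5\alpha k}. \tag{2.3}
$$

*Step 2: the mass of $\mathcal B_S\setminus\mathcal A_S$.* Condition on a value $Xd_S=\zeta$ for which $S$ is a fit. Write $\beta-\beta^S=td_S+\beta_\perp$ with $\beta_\perp\perp d_S$. The conditional expectation of the likelihood is

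$$
\varphi_{\sigma^2+\|\beta_\perp\|^2/n}(\varepsilon-\zeta-t\zeta). \tag{2.4}
$$

Outside $\mathcal A_S$, one of three cases occurs.

- If $\|\beta_\perp\|^2\ge r^2n/2$, then (2.4) is at most $r^{-n}$.
- If $t^2\ge r^2/2$, then $\|\varepsilon-\zeta-t\zeta\|\ge r\sqrt n/4$. Since $\sup_v\varphi_v(x)=(2\pi e\|x\|^2/n)^{-n/2}$, (2.4) is again at most $r^{-n}$.
- If $p\sigma^2\tau^2>r^2n$, then $\|\beta_\perp\|^2/n\ge r^2\Xi$, where $\Xi=p^{-1}\sum_{j\notin S\cup S_*}\xi_j^2$. So (2.4) is at most $r^{-n}\Xi^{-n/2}$.

The arithmetic–geometric mean inequality and Jensen's inequality give $\mathbb E_\Pi\Xi^{-5n}\le2^{5n}(\mathbb E_\Pi|\xi_1|^{-1/2})^{20n}\le C^n$. Exchangeability gives $\Pi(\mathcal B_S)\le2^kM^{-3k/4}$. By Hölder's inequality with exponents $10$ and $10/9$,

$$
\mathbb E\{\mathcal Z(\mathcal B_S\setminus\mathcal A_S)\mid Xd_S=\zeta\}\le C^nM^{k/4}M^{-0.675k}.
$$

The expected number of fits is at most $2M^k(\sqrt e\,r_0)^n\le C^nM^{3\alpha k}$. By Markov's inequality, with high probability all fits satisfy $\mathcal Z(\mathcal B_S\setminus\mathcal A_S)\le C^nM^{(3\alpha-0.425)k}$. Dividing by (2.3) and using $\alpha\le1/64$ gives a ratio of at most $C^nM^{-0.3k}\le M^{-k/4}$.

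*Step 3: the mass of $\mathcal A_S\setminus\mathcal B_S$.* Condition on $(\beta,\sigma,\tau)\in\mathcal A_S$. The law of $\lambda_j^{-2}$ is stochastically smaller than the exponential law with rate $\xi_j^2/2$, and its density is at most $1+\xi_j^2/2$. Hence

$$
\Pr(\sigma\tau\lambda_j\le\sqrt r)\le e^{-\beta_j^2/(2r)},\qquad\Pr(\sigma\tau\lambda_j>\sqrt r)\le(\sigma^2\tau^2+\beta_j^2/2)/r .
$$

At most $r^2n\le k/8$ indices in $S$ have $|\beta_j|<1$. Consider the first event for the other indices in $S$, and the second event for $j\notin S\cup S_*$. These events are independent and their probabilities sum to at most $2rn$. If fewer than $k/8$ of them occur, then $\mathcal B_S$ holds. So $\mathcal B_S$ fails with conditional probability at most $(16er/\alpha)^{k/8}\le M^{-cn}$. ∎

**Theorem 2.1.** *There are constants $c,C_0>0$ such that, if $s\log p\le n$ and $C_0n\le p\le n^A$, the following hold with high probability for the JOB and BKP samplers.*

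1. *The spectral gap is at most $(n/p)^{cn}$.*
2. *Every $\gamma$ for which (1.2) holds satisfies $\gamma\ge1-(n/p)^{cn}$.*
3. *From some initial distribution, the total variation distance to the posterior is at least $1/4$ throughout the first $(p/n)^{cn}$ iterations.*

*Proof.* Take a fit from each pool. The two events $\mathcal B_S$ are disjoint, so one of them, say $\mathcal B$, has $\pi(\mathcal B)\le1/2$. Use (2.1) with $f=\mathbf 1_{\mathcal B}$ and $g=\mathbf 1_{\mathcal A_S}$. Lemma 2.2 gives $\mathcal D(\mathbf 1_{\mathcal B})\le2M^{-cn}\pi(\mathcal B)$. After decreasing $c$, this proves part 1. Part 3 follows from (2.2), with initial distribution $\pi(\cdot\mid\mathcal B)$.

For part 2 we use a standard argument (see [23]). Let $f$ be bounded, centred and supported on a set where $C(x)$ is bounded. Then (1.2) gives $\langle f,P^jf\rangle=O(\gamma^j)$, so the spectral measure of $f$ is carried by $[0,\gamma]$. Such functions are dense among centred square-integrable functions. Hence the gap is at least $1-\gamma$. ∎

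**Remark 2.1.** Part 3 extends to any sweep made of a bounded number of $\pi$-invariant updates, each of which leaves either $\lambda$ or $(\beta,\sigma,\tau)$ unchanged. In stationarity, such an update leaves $\mathcal B_S$ with probability at most $2\pi(\mathcal A_S\triangle\mathcal B_S)$. This covers the sampler of [20] and Metropolis updates of $\tau$.

## 3. Polynomial mixing from a sparse starting value

Theorem 2.1 rules out a useful Poincaré inequality. We prove one with a very small additive error, in the spirit of the approximate spectral gaps of [1]. We first fix $(\tau,\sigma)$, then let them vary, and finally treat $\tau<1/p$.

### 3.1. Notation and single-site conditionals

Put $L=\log p$ and $w=\sigma^{-2}$, and recall that $\tau_*=\max(T,1/p)$. From now on assume $n\ge sL^{2D}$, and set

$$
m_0=n/L^D,\qquad K_1=m_0L^{C_2},\qquad K=\lceil K_1L^{C_1+4}\rceil,\qquad\delta=C\sqrt{KL/n}.
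$$

The constant $C_1$ comes from Proposition B.2. The constant $C_2\ge2C_1+1$ is fixed in Lemma 3.2, and $D$ is fixed last. We write $Y\lesssim Y'$ if $Y\le L^CY'$ with $C$ **not depending on $D$**, and $\tilde O(Y')$ for a term whose absolute value is $\lesssim Y'$. For large $D$, a term $\tilde O(\sqrt\delta)$ is smaller than any prescribed negative power of $L$.

We work on the high probability event of Propositions B.1 and B.2. Define the rectangle

$$
\mathcal R=\{(\tau,w):\ \tau\ge\tau_*,\ \ p\tau\le m_0L^{C_1},\ \ n(w-1)^2\le m_0L^{C_1}\}.
$$

For $(\tau,w)\in\mathcal R$, let $\mu$ be the conditional posterior of $(\beta,\lambda,\nu)$. In Sections 3.1–3.3, expectations without a subscript are under $\mu$.

Let $\bar X$ have columns $\bar x_j=x_j/\|x_j\|$, and let $J=\bar X^T\bar X-I$. Put

$$
\theta_j=\frac{\|x_j\|\beta_j}\sigma,\quad\tau_j=\|x_j\|\tau,\quad u_j=\tau_j\lambda_j,\quad\kappa_j=\frac1{1+u_j^2},\quad\zeta_j=\frac{\bar x_j^Ty}\sigma-(J\theta)_j .
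$$

We call $\omega_j=(\theta_j,\lambda_j,\nu_j)$ *site* $j$, and write $\mathbb E_j$ and $\operatorname{Var}_j$ for moments given the other sites. The conditional law of site $j$ is $\mathsf H_{\tau_j,\zeta_j}$. Here $\mathsf H_{t,\zeta}$ is the prior law of $(x,\lambda,\nu)$, with $x\mid\lambda\sim N(0,t^2\lambda^2)$, reweighted by $e^{\zeta x-x^2/2}/B(t,\zeta)$, and $B$ is the normalizing constant. Define

$$
M_j=\mathbb E_j\theta_j,\qquad d_j=\theta_j-M_j,\qquad q_j=\min(1,\tau_je^{\zeta_j^2/2}),\qquad Q=\sum_j\mathbb Eq_j .
$$

Roughly, $q_j$ is the conditional probability that coordinate $j$ escapes shrinkage. Proposition A.1 bounds the fluctuations of site $j$ in terms of $q_j$. Note that $Q\ge p\tau/2\ge1/2$.

Let $\beta^\circ$ be the restriction of $\beta^*$ to $S_\circ=\{j:|\beta_j^*|>L\}$. Put $\varepsilon^\circ=y-X\beta^\circ$, $z=\bar X^T\varepsilon^\circ$ and $\theta^\circ_j=\|x_j\|\beta_j^\circ/\sigma$. Finally set

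$$
v=\theta-\theta^\circ,\qquad h=Jv,\qquad N=\|v\|_1+\|v\|_2^2,\qquad G=\{N\le K\},
$$

so that $\zeta=\theta^\circ+z/\sigma-h$. We use the norm $\|v\|_K=\|v\|_2+\|v\|_1/\sqrt K$. On $G$ it satisfies $\|v\|_K^2\le2N$.

**Lemma 3.1.** *If $0\le\varpi_j\le1$ and $\sum_j\varpi_j\lesssim K$, then for every vector $v'$,*

$$
\sum_j\varpi_j(Jv')_j^2\lesssim\delta^2\|v'\|_K^2. \tag{3.1}
$$

*On $G$ we have $\sum_jq_j(1+d_j^2)\lesssim K$ and $\max_j|d_j|\lesssim\sqrt K$. Moreover,*

$$
Q\lesssim s+p\tau,\qquad\mathbb E\,\#\{j:|h_j|>1/L\}\lesssim\delta^2Q. \tag{3.2}
$$

*Proof.* Let $Y$ be the left side of (3.1), and put $v''_j=\varpi_j(Jv')_j$. Cauchy–Schwarz gives $\|v''\|_K\lesssim\sqrt Y$, and (B.1) gives $Y\le\delta\|v''\|_K\|v'\|_K$. This proves (3.1).

Apply (3.1) to sets of at most $K$ indices. It shows that $\#\{j:|h_j|>1/L\}\lesssim\delta^2N$ on $G$. If $j\notin S_*$ and $|h_j|\le1/L$, then $\zeta_j^2=\hat z_j^2+o(1)$, with $\hat z_j$ as in Proposition B.1. So (B.3) gives

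$$
\sum_jq_j\lesssim s+p\tau+\delta^2N\lesssim K\quad\text{on }G. \tag{3.3}
$$

Since $|M_j-\zeta_j|\lesssim1$ and $|z_j|\le2L$, we have $|d_j|\lesssim1+|v_j|+|h_j|$. Together with (3.1), this gives both claims on $G$.

For $j\notin S_\circ$, Proposition A.1 gives $|M_j|\lesssim q_j(1+|h_j|)$. For $j\in S_\circ$ it gives $|M_j-\theta_j^\circ|\lesssim1+|h_j|$, and in this case $q_j=1$ unless $|h_j|>1$. In both cases,

$$
|v_j|+v_j^2\lesssim|d_j|+d_j^2+q_j+(q_j+\mathbf 1_{j\in S_\circ})h_j^2 .
$$

On $G$ the last terms sum to $\tilde O(\delta^2N)$, which can be absorbed on the left. As $\mathbb E_j(|d_j|+d_j^2)\lesssim q_j$, we obtain $\mathbb E(N\mathbf 1_G)\lesssim Q$. Now take expectations in (3.3) and in the count above. The contribution of $G^c$ is at most $p\mu(G^c)\le\delta^2$, and (3.2) follows. ∎

### 3.2. A Poincaré inequality for fixed $(\tau,\sigma)$

Let $\mathcal E(f)=\sum_j\mathbb E\operatorname{Var}_jf$. We use the Bochner method of Boudou et al. [7]. Keeping the signs of the pair interactions is essential, as it is in [25]. A mixed $\ell_1$–$\ell_2$ bound is used for a similar purpose in [17].

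**Lemma 3.2.** *For $(\tau,w)\in\mathcal R$ and every function $f$ of the sites with values in $[0,1]$,*

$$
\operatorname{Var}_\mu f\le\{1+\tilde O(\delta)\}\,\mathcal E(f)+3e^{-m_0}.
$$

*If instead $\|f\|_{L^4(\mu)}\le p^C$, the inequality holds with additive error $\delta$.*

*Proof. Step 1: two sites.* Fix $i\ne j$ and condition on the other sites. Let $\chi$ be the density of the law of $(\omega_i,\omega_j)$ with respect to the product of its marginals. It depends only on the two $\theta$-coordinates, which we call $x$ and $x'$.

The mean of $\mathsf H_{t,\zeta}$ is $\tilde O(1)$-Lipschitz in $\zeta$, because its derivative is the variance. Also $|J_{ij}|\le\delta/\sqrt K$. The contraction principle therefore gives $\bar\zeta_i,\bar\zeta_j$ such that the pair law is

$$
Z_{12}^{-1}e^{-J_{ij}\tilde x\tilde x'}\;\mathsf H_{\tau_i,\bar\zeta_i}\otimes\mathsf H_{\tau_j,\bar\zeta_j},
$$

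where $\tilde x=x-\bar M_i$ and $\tilde x'=x'-\bar M_j$ are centred under the two factors. Let $\bar q_i,\bar q_j$ be the corresponding values of $q$. Let $Z_1(x)$ and $Z_2(x')$ be the integrals of the exponential over the other variable. Then $\chi=Z_{12}e^{-J_{ij}\tilde x\tilde x'}/(Z_1Z_2)$.

By Jensen's inequality, $Z_1,Z_2,Z_{12}\ge1$. Taylor's formula and Proposition A.1 give

$$
Z_1-1\lesssim J_{ij}^2\bar q_j\tilde x^2e^{|J_{ij}|\tilde x^2/2},\qquad Z_{12}-1\lesssim J_{ij}^2\bar q_i\bar q_j,
$$

and similarly for $Z_2$. Hence

$$
|\chi-1+J_{ij}\tilde x\tilde x'|\lesssim J_{ij}^2(\tilde x^2+\bar q_i)(\tilde x'^2+\bar q_j)\,e^{|J_{ij}|(\tilde x^2+\tilde x'^2)}.
$$

The same moment bounds show that the integral of $\chi^5$ against the product of the marginals is $\tilde O(1)$, whatever the other sites are.

Now take a full configuration in $G$. Since $\zeta_i-\bar\zeta_i=-J_{ij}(\theta_j-\bar M_j)$, and symmetrically for $j$,

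$$
|\zeta_i-\bar\zeta_i|+|\zeta_j-\bar\zeta_j|\le2|J_{ij}|(|d_i|+|d_j|)\lesssim\delta .
$$

The function $\log q$ is $2\sqrt L$-Lipschitz in $\zeta$. Thus $\bar q_i\le2q_i$ and $|M_i-\bar M_i|\lesssim q_i|J_{ij}|(|d_i|+|d_j|)$. In $L^2(\mathsf H_{\tau_i,\zeta_i}\otimes\mathsf H_{\tau_j,\zeta_j})$ we obtain

$$
\|\chi-1+J_{ij}(x-M_i)(x'-M_j)\|\lesssim\frac{\delta^2}K(1+|d_i|+|d_j|)\sqrt{q_iq_j}. \tag{3.4}
$$

*Step 2: the Bochner inequality.* Let $\mathcal L=\sum_j(I-\mathbb E_j)$. Given $\omega\sim\mu$, draw $\omega_j'\sim\mathsf H_{\tau_j,\zeta_j}$ independently. Let $\nabla_jf$ be the change in $f$ when $\omega_j$ is replaced by $\omega_j'$. Then

$$
\|\mathcal Lf\|^2=\mathcal E(f)+\sum_{i\ne j}\mathbb E(\nabla_if\nabla_jf),\qquad\sum_j\mathbb E(\nabla_jf)^2=2\mathcal E(f).
$$

Given the other sites, $(\omega_i,\omega_j,\omega_i',\omega_j')$ has density $\chi(\omega_i,\omega_j)\chi(\omega_i',\omega_j)\chi(\omega_i,\omega_j')$ with respect to the product of the marginals. Multiplying by $\chi'=\chi(\omega_i',\omega_j')$ makes this density invariant under $\omega_i\leftrightarrow\omega_i'$ and under $\omega_j\leftrightarrow\omega_j'$. The sum of $\nabla_if\nabla_jf$ over the four images is the square of the mixed second difference of $f$. Hence $\mathbb E(\chi'\nabla_if\nabla_jf)\ge0$, that is,

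$$
\mathbb E(\nabla_if\nabla_jf)\ge-\mathbb E\{(\chi'-1)\nabla_if\nabla_jf\}.
$$

Put $e_i^2=\mathbb E\{(\nabla_if)^2\mid\omega\}$ and $\ell_i=\mathbb E\{(\theta_i'-M_i)\nabla_if\mid\omega\}$, so that $|\ell_i|\lesssim\sqrt{q_i}\,e_i$. On $G$, (3.4), (B.1), Cauchy–Schwarz and Lemma 3.1 give

$$
\Big|\sum_{i\ne j}\mathbb E\{(\chi'-1)\nabla_if\nabla_jf\mid\omega\}\Big|\lesssim|\ell^TJ\ell|+\frac{\delta^2}K\sum_iq_i(1+d_i^2)\sum_ie_i^2\lesssim\delta\sum_ie_i^2 .
$$

Hölder's inequality and the bound on $\chi^5$ give $\mathbb E\chi'^2\lesssim1$. So $G^c$ contributes at most $p^3\mu(G^c)^{1/2}$, which by Proposition B.2 is at most $\epsilon_0=e^{-L^3K_1/3}$. Therefore

$$
\|\mathcal Lf\|^2\ge(1-\epsilon_1)\mathcal E(f)-\epsilon_0,\qquad\epsilon_1=\tilde O(\delta). \tag{3.5}
$$

*Step 3: a crude bound.* Let $\mu_0=\bigotimes_j\mathsf H_{\tau_j,\theta^\circ_j}$. Under $\mu_0$, the expectation of $e^{(|v_j|+v_j^2)/16}$ is at most $Cp$ for $j\in S_\circ$, by Proposition A.1. For $j\notin S_\circ$ it is $1+\tilde O(\tau)$, by (A.2). Thus $\mathbb E_{\mu_0}e^{N/16}\le e^{\tilde O(m_0)}$, with an exponent that does not involve $C_2$. Fix $C_2$ so that $\mu_0(N>x)\le e^{-x/32}$ for all $x\ge K_1$.

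The density $d\mu/d\mu_0$ is proportional to $\exp(z^Tv/\sigma-v^TJv/2)$. On $G$ the exponent is at most $5LN$ in absolute value, and both measures give $\{N\le K_1\}$ mass at least $1/2$. So the density is at most $e^{11LK_1}$ on $\{N\le K_1\}$, and at least $e^{-CL^2K_1}$ on $\{N\le400LK_1\}$.

The Efron–Stein inequality gives $\operatorname{Var}_{\mu_0}g\le\sum_j\mathbb E_{\mu_0}(g-\mathbb E_jg)^2$. Hence, for $0\le g\le1$,

$$
\operatorname{Var}_\mu g\le e^{11LK_1}\operatorname{Var}_{\mu_0}g+e^{-m_0}\le e^{CL^2K_1}\mathcal E(g)+2e^{-m_0}. \tag{3.6}
$$

*Step 4: conclusion.* The functions $f_t=e^{-t\mathcal L}f$ take values in $[0,1]$. By (3.5), $\mathcal E(f_t)\le e^{-2(1-\epsilon_1)t}\mathcal E(f)+2\epsilon_0$. Insert this in

$$
\operatorname{Var}_\mu f=2\int_0^p\mathcal E(f_t)\,dt+\operatorname{Var}_\mu f_p ,
$$

and apply (3.6) to $f_p$. Since $L^3K_1\le p$ and $\mathcal E(f)\le p$, the first claim follows.

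For the second claim, truncate $f$ at $\pm e^{m_0/3}$. This does not increase $\mathcal E(f)$, and it changes the variance by at most $2\|f\|_4^3e^{-m_0/3}$. ∎

We now pass from single-site updates to the two-block sampler. For the rest of Section 3, $U$ includes $\nu$.

**Lemma 3.3.** *For $(\tau,w)\in\mathcal R$ and $f=f(\lambda)\in[0,1]$,*

$$
\operatorname{Var}_\mu f\le(C/\tau)\,\mathbb E\operatorname{Var}(f\mid U)+3e^{-m_0}.
$$

*Proof.* Let $g=\mathbb E(f\mid U)$ and $f_j=\mathbb E(f\mid\lambda_j,U)$. Given $U$, the $\lambda_i$ are independent, and the law of $\lambda_i$ depends only on $(\theta_i,\nu_i)$. So $f_j$ depends on site $j$ only through $\lambda_j$. Proposition A.2 gives

$$
\operatorname{Var}_jg\le\operatorname{Var}_jf_j\le(C/\tau)\,\mathbb E_j\operatorname{Var}(f_j\mid U).
$$

Conditional independence and Bessel's inequality give $\sum_j\operatorname{Var}(f_j\mid U)\le\operatorname{Var}(f\mid U)$. Hence $\mathcal E(g)\le(C/\tau)\mathbb E\operatorname{Var}(f\mid U)$. Apply Lemma 3.2 to $g$, and use $\operatorname{Var}_\mu f=\operatorname{Var}_\mu g+\mathbb E\operatorname{Var}(f\mid U)$. ∎

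### 3.3. The global parameters

**Lemma 3.4.** *There is a law $\tilde\pi$ on $\mathcal R$, with density within constant factors of that of $\pi(\tau,w\mid\mathcal R)$, under which $(\tau^{1+\sqrt\delta},w)$ is log-concave. For bounded $f=f(\lambda)$,*

$$
\operatorname{Var}_{\tilde\pi}(\mathbb E_\mu f)\lesssim\delta^{-1/2}\,\mathbb E_{\tilde\pi}\operatorname{Var}_\mu f .
$$

*Proof.* Let $t=\log(\sigma\tau)$ and $F(t,w)=\log\int e^{-w\|y-X\beta\|^2/2}\,\Pi(d\beta\mid t)$. The moment bounds below are locally uniform in $(t,w)$, which justifies differentiating under the integral.

*Step 1: derivatives in $t$.* Substitute $\theta_j=\sqrt{1-\kappa_j}\,\vartheta_j$. Take the $\lambda_j$ half-Cauchy and the $\vartheta_j$ standard normal as reference measure. Up to a term free of $t$, the logarithm of the integrand is

$$
\Psi=\sum_j\{\tfrac12\log\kappa_j+\theta_j\bar x_j^Ty/\sigma\}-\tfrac12\theta^TJ\theta .
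$$

At fixed $(\lambda,\vartheta)$ we have $\partial_t\theta_j=\psi_j:=\kappa_j\theta_j$. Therefore

$$
\partial_t\Psi=S:=\sum_jS_j,\qquad S_j=\psi_j\zeta_j-(1-\kappa_j),\qquad\partial_t^2\Psi=\sum_jS_j'-\psi^TJ\psi .
$$

Here $S_j'$ is the derivative of $S_j$ with $\zeta_j$ held fixed, and $|S_j'|\le C(|\psi_j\zeta_j|+1-\kappa_j)$.

Let $\eta_j=\tau_j\partial_{\tau_j}\log B(\tau_j,\zeta_j)$. The same calculation for one site, with Proposition A.1, gives

$$
\mathbb E_jS_j=\eta_j,\qquad\mathbb E_jS_j'+\operatorname{Var}_jS_j=\eta_j-\eta_j^2+\tilde O(\tau^2),\qquad\operatorname{Var}_jS_j\lesssim q_j .
$$

As a function of site $j$, $S$ equals $S_j-\theta_j(J\psi)_j$ plus a constant. Thus

$$
\operatorname{Var}_jS\le(1+\delta)\operatorname{Var}_jS_j+\tilde O(\delta^{-1})\,q_j(J\psi)_j^2 .
$$

On $G$ we have $\sum_{j\notin S_\circ}|\psi_j|\le K$, and $s\le K$. So $\|\psi\|_K^2\le C(\|\psi\|_1+\|\psi\|_2^2)$ on $G$, and the right side has expectation $\lesssim Q$. By (3.1) and (B.1),

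$$
\mathbb E\sum_jq_j(J\psi)_j^2\lesssim\delta^2Q,\qquad\mathbb E|\psi^TJ\psi|\lesssim\delta Q.
$$

The set $G^c$ is negligible here by Cauchy–Schwarz, because $\psi_j$ and $S_j$ have moments $\tilde O(1)$ of every fixed order.

Lemma 3.2 now gives $\operatorname{Var}S\le\sum_j\mathbb E\operatorname{Var}_jS_j+\tilde O(\delta Q)$. Since $\tau\le\delta^2$, we conclude that $\operatorname{Var}S+|F_t|+|F_{tt}|\lesssim Q$ and

$$
F_t=\sum_j\mathbb E\eta_j,\qquad F_{tt}\le\sum_j\mathbb E(\eta_j-\eta_j^2)+\tilde O(\delta Q). \tag{3.7}
$$

*Step 2: derivatives in $w$.* Let $Y=w\|y-X\beta\|^2$. Then $\mathbb Ee^{Y/2}=e^{-F}\le e^{Cn}$ by (B.5), so Lemma 3.2 applies to $Y$. As a function of site $j$, $Y$ is $(\theta_j-\zeta_j)^2$ plus a constant. Hence $\operatorname{Var}Y\lesssim Q$. Also

$$
\partial_t\mathbb EY=-2\sum_j\mathbb E\{\psi_j(\zeta_j-\theta_j)\}+\operatorname{Cov}(Y,S)=\tilde O(Q).
$$

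It follows that $|F_{ww}|+|F_{tw}|\lesssim Q$. The derivatives of $\mathbb E_\mu f$ in $t$ and $w$ are $\operatorname{Cov}(f,S)$ and $-\operatorname{Cov}(f,Y)/(2w)$. Therefore

$$
(\partial_t\mathbb E_\mu f)^2+(\partial_w\mathbb E_\mu f)^2\lesssim Q\operatorname{Var}_\mu f. \tag{3.8}
$$

*Step 3: curvature.* By Proposition A.1, $q_j\le L^{C_3}(\eta_j+C\tau)$ for a constant $C_3$. So $\sum_j\mathbb E\eta_j\ge L^{-C_3}Q-Cp\tau$.

Suppose $p\tau\ge L^3$. By (B.3), at least $p\tau/L$ indices $j\notin S_*$ have $\tau e^{\hat z_j^2/2}\ge1$. Each of them has $q_j\ge1/2$ unless $|h_j|>1/L$. So (3.2) gives $\sum_j\mathbb Eq_j^2\ge p\tau/(4L)-\tilde O(\delta^2Q)$, and hence

$$
\sum_j\mathbb E\eta_j^2\ge\frac{p\tau}{8L^{2C_3+1}}-\tilde O(\delta^2Q).
$$

The first term on the right exceeds $C\sqrt\delta\,p\tau$. Whether or not $p\tau\ge L^3$, (3.7) therefore yields

$$
F_{tt}-(1+\sqrt\delta)F_t\le-\tfrac12L^{-C_3}\sqrt\delta\,Q+C\sqrt\delta L^3. \tag{3.9}
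$$

*Step 4: conclusion.* Put $\rho=\tau^{1+\sqrt\delta}$. On $\mathcal R$ we have $|\log\rho|\le2L$, so the prior density of $\rho$ is proportional to $\rho^{1/L}$ up to constant factors. Define $\tilde\pi\propto e^\Theta\,d\rho\,dw$, where

$$
\Theta=\frac{\log\rho}L+\Big(\frac n2+a-1\Big)\log w-bw+F\Big(\frac{\log\rho}{1+\sqrt\delta}-\frac{\log w}2,\,w\Big).
$$

The first term contributes $-1/L$ to $\rho^2\Theta_{\rho\rho}$, which absorbs the last term of (3.9). Hence

$$
-\rho^2\Theta_{\rho\rho}\gtrsim\sqrt\delta\,Q,\qquad|\rho\Theta_{\rho w}|\lesssim Q,\qquad-\Theta_{ww}\ge n/4 .
$$

Since $Q\lesssim K\le\delta^2n$, the mixed term can be absorbed, and

$$
-\nabla^2\Theta\succeq\operatorname{diag}\big(L^{-C}\sqrt\delta\,Q/\rho^2,\ n/8\big).
$$

The Brascamp–Lieb inequality [8] states that a density proportional to $e^\Theta$ on a convex set, with $\nabla^2\Theta$ negative definite, satisfies $\operatorname{Var}\phi\le\mathbb E\{\nabla\phi^T(-\nabla^2\Theta)^{-1}\nabla\phi\}$. Apply it to $\phi=\mathbb E_\mu f$ and use (3.8). ∎

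### 3.4. Small values of the global shrinkage parameter

The bound in Lemma 3.3 deteriorates as $\tau\to0$. The next lemma removes the need to truncate the prior.

**Lemma 3.5.** *Let $T<1/p$, $f=f(\lambda)\in[0,1]$ and $f_0\in[0,1]$. Then $g=\mathbb E_\pi(f\mid U)-f_0$ satisfies*

$$
\mathbb E_\pi(g^2;\ \tau<1/p)\le C\,\mathbb E_\pi(g^2;\ 1/p\le\tau\le2/p)+C\mathcal D(f)+e^{-cp}.
$$

*Proof.* The function $g$ depends on $U$ only through the rates $1/\nu_j+\xi_j^2/2$. The scores for the logarithms of these rates are orthonormal given $U$. Bessel's inequality therefore gives

$$
\sum_j(\xi_j\partial_{\xi_j}g)^2\le4\operatorname{Var}(f\mid U). \tag{3.10}
$$

The event $\sum_j1/\nu_j>2p$ has posterior probability at most $e^{-cp}$. Fix $\nu$ outside this event, and fix $\sigma$. Under the prior given $\nu$, the $\xi_j$ are independent Cauchy variables with scales $\sqrt{2/\nu_j}$. Define

$$
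\Phi(\tau)=\int g^2\varphi_{\sigma^2}(y-\sigma\tau X\xi)\,\Pi(d\xi\mid\nu),
$$

and let $\Lambda(\tau)$ be the same integral with $g^2$ replaced by the left side of (3.10). We claim that

$$
\tau\Phi'(\tau)\ge-8p\tau\,\Phi(\tau)-4\Lambda(\tau). \tag{3.11}
$$

On the likelihood, $\tau\partial_\tau$ acts as $\sum_j\xi_j\partial_{\xi_j}$. Consider term $j$ with the other coordinates fixed. Put $x=\tau_j|\xi_j|$ and $x_0=\tau_j\sqrt{2/\nu_j}$, and let primes denote derivatives in $\log x$. After averaging over the sign of $\xi_j$, the likelihood is proportional to $\ell=\cosh(\zeta_jx)e^{-x^2/2}$. The prior density of $\log x$ is proportional to $\varpi=\operatorname{sech}\log(x/x_0)$. The term is then $\int g^2\ell'\varpi$, and it converges absolutely, uniformly in the other coordinates.

Let $\phi=1-e^{-2x}$. Use $\ell'\ge-x^2\ell$ on $(1-\phi)\ell'$, and integrate $\phi\ell'$ by parts. This gives

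$$
\int g^2\ell'\varpi\ge\int\Big[g^2\Big\{\phi-\phi'-x^2e^{-2x}-\frac{2x_0^2\phi}{x^2+x_0^2}\Big\}-2gg'\phi\Big]\ell\varpi .
$$

The difference $\phi-\phi'=1-(1+2x)e^{-2x}$ is at least $2x^2e^{-2x}$ and at least $\phi^2/2$. Also $\phi\le2x$. So the expression in braces is at least $\phi^2/4-2x_0$, and the expression in square brackets is at least $-4g'^2-2x_0g^2$. Summing over $j$ and using $\sum_j2\tau_j\sqrt{2/\nu_j}\le8p\tau$ proves (3.11).

For $\tau\le1/p\le\tau'\le2/p$, (3.11) implies

$$
\Phi(\tau)\le e^{16}\Big\{\Phi(\tau')+4\int_\tau^{2/p}\Lambda(t)\,\frac{dt}t\Big\}.
$$

Integrate over $\tau\in[T,1/p]$ and average over $\tau'$ to get $\int_T^{1/p}\Phi\le C\int_{1/p}^{2/p}\Phi+C\int_T^{2/p}\Lambda$. The prior density of $\tau$ varies by at most a factor 2 on $[T,2/p]$. Integrating over $(\sigma,\nu)$ and using (3.10) finishes the proof. ∎

### 3.5. The mixing bound

Call $\hat\beta$ a *pilot estimate* if it has at most $As$ nonzero entries and $\|\hat\beta-\beta^*\|^2\le AsL$. For large $A$, the lasso with its usual penalty has these properties with high probability [3]. We start the sampler at

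$$
\lambda_j^{(0)}=|\hat\beta_j|/\tau_*+\lambda_j',\qquad\lambda_j'\sim C^+(0,1)\text{ independently}. \tag{3.12}
$$

In words, we draw the local parameters from their prior and enlarge those selected by the pilot.

**Theorem 3.1.** *There is a constant $D$ with the following property. Suppose $n\ge s(\log p)^{2D}$, and put*

$$
\Gamma=\frac{(\log p)^D}{\max(T,1/p)},\qquad\epsilon_n=\exp\Big\{-\frac n{(\log p)^{D+1}}\Big\}.
$$

*With high probability, the JOB and BKP samplers satisfy the following.*

1. *For all $f=f(\lambda)\in[0,1]$ and $k\ge0$,*
$$
\operatorname{Var}_\pi f\le\Gamma\,\mathcal D(f)+\epsilon_n,\qquad\operatorname{Var}_\pi(P^kf)\le e^{-k/\Gamma}+\epsilon_n .
$$
2. *For every pilot estimate, the law $\pi_0$ of (3.12) satisfies*
$$
\|\pi_0P^k-\pi\|_{\rm TV}\le\exp\{s(\log p)^D-k/(3\Gamma)\}+\epsilon_n .
$$

*Proof.* Let $f_0=\mathbb E_{\tilde\pi}\mathbb E_\mu f$. By Lemmas 3.4 and 3.3,

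$$
\mathbb E_\pi\{(f-f_0)^2;\ \mathcal R\}\lesssim\delta^{-1/2}\,\mathbb E_\pi(\operatorname{Var}_\mu f;\ \mathcal R)\lesssim\delta^{-1/2}\{\mathcal D(f)/\tau_*+e^{-m_0}\}.
$$

The rest of $\{\tau\ge\tau_*\}$ has posterior mass at most $e^{-cm_0}$, by Proposition B.2. By Jensen's inequality, the resulting bound on $\{\tau\ge\tau_*\}$ also holds for $g^2$, where $g=\mathbb E_\pi(f\mid U)-f_0$. If $T<1/p$, Lemma 3.5 extends it to all $\tau$. Since $\operatorname{Var}_\pi f\le\mathcal D(f)+\mathbb E_\pi g^2$ and $\delta^{-1/2}\le L^{D/4}$,

$$
\operatorname{Var}_\pi f\le\Gamma\mathcal D(f)+e^{-cm_0}.
$$

Positivity of $P$ gives $\operatorname{Var}_\pi(Pf)\le\operatorname{Var}_\pi f-\mathcal D(f)$. Iterating gives $\operatorname{Var}_\pi(P^kf)\le e^{-k/\Gamma}+e^{-cm_0}$, which proves part 1.

For part 2, let $R$ and $Z$ be as in Appendix B, and put $Z(\lambda)=\int R\,d\Pi(\cdot\mid\lambda)$. Then

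$$
\frac{d\pi_0}{d\pi}=\frac{d\pi_0}{d\Pi}\cdot\frac Z{Z(\lambda)},\qquad Z\le p,\qquad\frac{d\pi_0}{d\Pi}\le\prod_{\hat\beta_j\ne0}2(1+\hat\beta_j^2/\tau_*^2)\le e^{\tilde O(s)}.
$$

The vector $\hat\beta-\beta^\circ$ has $O(s)$ nonzero entries and squared norm $\tilde O(s)$. So Proposition B.1 gives $\|y-X\hat\beta\|^2\le\|\varepsilon\|^2+\tilde O(s)$. Apply (B.4) with $\tilde\beta=\hat\beta$, and integrate over $\tau\in[\tau_*,2\tau_*]$ and $|w-1|\le n^{-1/2}$. On the support of $\pi_0$ this gives

$$
Z(\lambda)\ge e^{-\tilde O(s)}\prod_j(1+16\tau_*^2\lambda_j^2)^{-1/2}.
$$

Now $\mathbb E_{\pi_0}(1+16\tau_*^2\lambda_j^2)^{1/4}$ is at most $1+C\tau_*$ if $\hat\beta_j=0$, and at most $p^C$ otherwise. Since $p\tau_*\le s$, we get $\|d\pi_0/d\pi\|_{L^{3/2}(\pi)}\le e^{\tilde O(s)}$. For any event $E$, Hölder's inequality gives

$$
|\pi_0P^k(E)-\pi(E)|\le e^{\tilde O(s)}\{\operatorname{Var}_\pi(P^k\mathbf 1_E)\}^{1/3}\le e^{\tilde O(s)}\big(e^{-k/(3\Gamma)}+e^{-cm_0/3}\big).
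$$

As $s\le m_0L^{-D}$, part 2 follows. ∎

**Remark 3.1.** If $\|\beta^*\|^2\le AsL$, then $\hat\beta=0$ is a pilot estimate, and the theorem covers a start from the prior. We do not know whether a start from the prior suffices for stronger signals. We have not optimized $D$.

## 4. A lower bound on autocorrelations

For a coefficient to escape shrinkage, $u_j$ must pass through values of order $1/L$. The prior gives these values probability about $\tau$, and the likelihood does not yet favour them. This limits the speed of the samplers in the bulk of the posterior.

**Theorem 4.1.** *Under the assumptions of Theorem 3.1, with high probability there are $j\notin S_*$ and $\bar\lambda>0$ such that $I=\mathbf 1\{\lambda_j>\bar\lambda\}$ has posterior variance at least $1/\{s(\log p)^D\}$ and, for both samplers in stationarity,*

$$
\operatorname{Corr}(I_0,I_k)\ge1-k\,\frac{s(\log p)^D}p .
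$$

*Proof.* Proposition B.2, together with Lemma 3.5 for $f=1$ and $f_0=0$, shows that $\pi(\mathcal R)\ge c$. Let $\tau_{\rm med}$ be the median of $\tau$ under $\tilde\pi$. Proposition B.2 with $m=sL^2$ gives $1/p\le\tau_{\rm med}\lesssim s/p$.

Put $\bar\tau=L^2\tau_{\rm med}$ and $\bar\lambda=1/(L\bar\tau)$. Under $\tilde\pi$ the variable $\tau^{1+\sqrt\delta}$ has a log-concave survival function, so $\tilde\pi(\tau>\bar\tau)\le2^{-L^2}$. Hence

$$
\pi(\tau>\bar\tau)\le1/p,\qquad\pi(\mathcal R\cap\{\tau_{\rm med}\le\tau\le\bar\tau\})\ge c .
$$

*The variance.* By (B.3), at least $sL^2$ indices $j\notin S_*$ have $e^{\hat z_j^2/2}$ between $p/(sL^3)$ and $4p/(sL^3)$. On $\mathcal R\cap\{\tau\le\bar\tau\}$, (3.2) bounds the expected number of indices with $|h_j|>1/L$ by $\tilde O(\delta^2s)$. So for one of these indices $j$, the event

$$
\mathcal R\cap\{\tau_{\rm med}\le\tau\le\bar\tau,\ |h_j|\le1/L\}
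$$

has posterior probability at least $c$. This event does not involve site $j$. On it, $\tau_{\rm med}\,p/s\lesssim q_j$ and $\tau_je^{\zeta_j^2/2}\lesssim1$. By Proposition A.1 and (A.1), the conditional probabilities given everything but site $j$ satisfy

$$
\Pr(I=1)\ge\Pr(u_j\ge1)\gtrsim\tau_{\rm med}\,p/s,\qquad\Pr(I=0)\ge\Pr(\lambda_j\le1)\ge c/B(\tau_j,\zeta_j)\gtrsim1 .
$$

Thus $\operatorname{Var}_\pi I\gtrsim\tau_{\rm med}\,p/s\ge1/s$.

*The Dirichlet form.* Let $I'=\mathbf 1\{|\xi_j|>\bar\lambda\}$. Fix any $\tau\le\bar\tau$, together with $\sigma$ and the other sites. Put $t=\tau_j\bar\lambda\le2/L$. Then $I=\mathbf 1\{u_j>t\}$ and $I'=\mathbf 1\{|\theta_j|>t\}$.

Under the prior, $\theta_j=u_jV$ with $V$ standard normal, and $\Pr(u_j>x)\le\tau_j/x$. The conditional probability that $I\ne I'$ is therefore at most

$$
\frac{e^{|\zeta_j|t}+\mathbb E(|V|e^{|\zeta_j|t|V|})}{\bar\lambda\,B(\tau_j,\zeta_j)}\le\frac{Ce^{\zeta_j^2t^2}}{\bar\lambda\,B(\tau_j,\zeta_j)}\le\frac C{\bar\lambda}.
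$$

The last step is clear if $|\zeta_j|t\le2$. Otherwise $|\zeta_j|>L$ and $\tau_j\ge1/(p|\zeta_j|)$, and (A.1) gives $B\ge e^{\zeta_j^2/4}$.

By (2.1), $\mathcal D(I)\le C/\bar\lambda+1/p\lesssim\tau_{\rm med}\lesssim(s/p)\operatorname{Var}_\pi I$. The theorem follows from (2.2). ∎

**Remark 4.1.** Condition $\pi$ on the less likely value of $I$. The resulting law has density at most $s(\log p)^D$ with respect to $\pi$. By (2.2), the chain started from it stays at total variation distance at least $1/4$ for $p/\{4s(\log p)^D\}$ iterations. For $T=0$, our upper and lower bounds on the decorrelation time differ by a factor $s$, apart from logarithms.

## Appendix A. The one-dimensional Horseshoe posterior

Under $\mathsf H_{t,\zeta}$, put $u=t\lambda$, $\kappa=1/(1+u^2)$, $M=\mathbb Ex$ and $q=\min(1,te^{\zeta^2/2})$. Then

$$
x=(1-\kappa)\zeta+\sqrt{1-\kappa}\,V,
$$

where $V$ is standard normal and independent of $u$. The law of $u$ is $C^+(0,t)$ reweighted by $\ell(u)/B(t,\zeta)$, with $\ell(u)=\sqrt\kappa\,e^{(1-\kappa)\zeta^2/2}$. For $0<t\le1$,

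$$
c\Big(1+\frac{te^{\zeta^2/2}}{1+\zeta^2}\Big)\le B(t,\zeta)\le2+t(1+|\zeta|)e^{\zeta^2/2}. \tag{A.1}
$$

For the lower bound, integrate over $u\le t$ and over $1+|\zeta|\le u\le2(1+|\zeta|)$. For the upper bound, split the integral at $u=1/(1+|\zeta|)$.

**Proposition A.1.** *The following hold uniformly in $\zeta\in\mathbb R$ and $1/(2p)\le t\le1/L$.*

1. *$|M|\lesssim q|\zeta|$, $|M-\zeta|\lesssim1$ and $\mathbb Ee^{(x-\zeta)^2/8}\le Cp$. For each fixed $r\ge1$,*
$$
\mathbb E\big\{|x-M|^re^{(x-M)^2/L^2}\big\}+\mathbb E\big\{|\kappa x|(1+|\zeta|+|x-\zeta|)+1-\kappa\big\}^r\lesssim q .
$$
2. *$q\lesssim\Pr(u\ge1)$, and $\eta=t\partial_t\log B$ satisfies $q\lesssim\eta+Ct$.*
3. *$|\partial_t^2B|\lesssim B$. Equivalently, $(t\partial_t)^2\log B=\eta-\eta^2+\tilde O(t^2)$.*

*Proof.* We first show that

$$
\mathbb E\sqrt{1-\kappa}\lesssim q,\qquad\mathbb Ee^{\kappa\zeta^2/4}\le C/t. \tag{A.2}
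$$

The prior mean of $\sqrt{1-\kappa}$ is at most $CtL$, while $\ell\le e^{\zeta^2/2}$ and $B\ge c$. This gives the first bound. The prior mean of $\sqrt\kappa\,e^{-\kappa\zeta^2/4}$ is at most

$$
e^{-\zeta^2/8}+\int_1^\infty u^{-3}e^{-\zeta^2/(8u^2)}\,du\le\frac C{1+\zeta^2},
$$

and (A.1) gives the second bound.

By (A.2), every fixed moment of $\kappa\zeta^2$ is $\tilde O(1)$. Since $(x-\zeta)^2\le2\kappa\zeta^2+2V^2$, we get $\mathbb Ee^{(x-\zeta)^2/8}\le Cp$. Jensen's inequality then gives $\mathbb Ee^{(x-\zeta)^2/(8L)}\le C$ and $|M-\zeta|\le C\sqrt L$. Also $M=\zeta\,\mathbb E(1-\kappa)$. These facts prove part 1 when $q=1$.

If $q<1$, then $|\zeta|\le2\sqrt L$. Both integrands in part 1 are then $\lesssim(\sqrt{1-\kappa}+q)e^{V^2/4}$, and (A.2) applies.

For part 2, suppose first that $|\zeta|\ge4\sqrt L$. Then $\Pr(u<1)\le Cpe^{-\zeta^2/8}\le1/2$ by (A.2). For smaller $|\zeta|$, the proof of (A.1) gives $\Pr(u\ge1)\gtrsim te^{\zeta^2/2}/(1+te^{\zeta^2/2})\ge q/2$.

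Differentiating the Cauchy density shows that $\eta=\mathbb E\,\phi_1(u)$, where $\phi_1=(u^2-t^2)/(u^2+t^2)$. Differentiating $\ell(t\lambda)$ instead shows that $\eta=-\mathbb E(1-\kappa)\ge-Ct$ at $\zeta=0$. The law of $u$ at a general $\zeta$ is its law at $\zeta=0$ reweighted by $\phi_2=e^{(1-\kappa)\zeta^2/2}$. So

$$
\eta(\zeta)-\eta(0)=\operatorname{Cov}_0(\phi_1,\phi_2)/\mathbb E_0\phi_2 .
$$

This is nonnegative, because both functions increase in $u$. If $|\zeta|<1$, then $q\le2t$ and we are done. If $|\zeta|\ge1$, write the covariance using two independent copies $u,u'$, and keep only the event $\{u'\le t,\ u\ge1\}$. There $\phi_1(u)-\phi_1(u')\ge1/2$ and $\phi_2(u')\le0.8\,\phi_2(u)$. Hence $\eta(\zeta)-\eta(0)\ge c\Pr(u\ge1)\gtrsim q$.

For part 3, note that $t/(t^2+u^2)$ is harmonic in $(t,u)$, and that $\ell$ is smooth, even and bounded with its derivatives. Two integrations by parts give $\partial_t^2B/B=-\mathbb E(\ell''/\ell)$. Since $(\log\ell)'=u\kappa(\kappa\zeta^2-1)$, we have $|\ell''/\ell|\le C(1+\kappa\zeta^2)^2$. Now use (A.2). ∎

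**Proposition A.2.** *For $0<t\le1$ and all $\zeta$, every bounded $f(\lambda)$ satisfies $\operatorname{Var}f\le(C/t)\,\mathbb E\operatorname{Var}(f\mid x,\nu)$ under $\mathsf H_{t,\zeta}$.*

*Proof.* The claim says that the squared maximal correlation of $\lambda$ and $(x,\nu)$ is at most $1-ct$. Maximal correlation is symmetric. So, with $r=\log u$ and $F(r)=\mathbb E\{g(x,\nu)\mid r\}$, it suffices to prove $\operatorname{Var}F\le(C/t)\mathbb E\operatorname{Var}(g\mid r)$.

Let $H(r)=-\kappa\zeta^2/2$, so that $H'=\kappa(1-\kappa)\zeta^2\ge0$. The Fisher information about $r$ in $(x,\nu)$ is at most

$$
4\kappa^2(1-\kappa)\zeta^2+2\kappa^2+4\le\mathcal I(r):=6+4H'(r).
$$

Hence $F'^2\le\mathcal I\operatorname{Var}(g\mid r)$. Let $\phi$ be the density of $r$, and put $r_1=\log(1+|\zeta|)$. Muckenhoupt's form of Hardy's inequality [21] gives $\mathbb E\{F-F(r_1)\}^2\le4\max(\mathsf M_-,\mathsf M_+)\,\mathbb E(F'^2/\mathcal I)$, where

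$$
\mathsf M_-=\sup_{r<r_1}\int_{-\infty}^r\phi\int_r^{r_1}\frac{\mathcal I}\phi,\qquad\mathsf M_+=\sup_{r>r_1}\int_r^\infty\phi\int_{r_1}^r\frac{\mathcal I}\phi .
$$

Up to normalization and constant factors, $\phi=\phi_0e^{H-3r_+}$. Here $\phi_0(r)=e^{-|r-\log t|}$ for $r\le0$, and $\phi_0(r)=te^r$ for $r\ge0$. On $[r_1,\infty)$, both $H$ and $\mathcal I$ are bounded, so $\mathsf M_+\le C$.

For $r\ge0$ we have $H'\ge\zeta^2e^{-2r}/4$, and so $H'\ge6$ on $[0,r_1-C]$. Thus $e^{H/2-3r_+}$ is increasing on $(-\infty,r_1]$ up to a constant factor. For $r'\le r\le r''\le r_1$ it follows that

$$
\frac{\phi(r')}{\phi(r'')}\le C\,\frac{\phi_0(r')}{\phi_0(r'')}\,e^{\{H(r)-H(r'')\}/2}.
$$

Since $\int_r^\infty H'e^{\{H(r)-H\}/2}\le2$,

$$
\mathsf M_-\le C\sup_r\int_{-\infty}^r\phi_0\cdot\Big(\int_r^\infty\frac1{\phi_0}+\sup_{[r,\infty)}\frac1{\phi_0}\Big)\le\frac Ct .
$$

The last bound is checked directly on the ranges $r\le\log t$, $\log t\le r\le0$ and $r\ge0$. ∎

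## Appendix B. Other technical results

The notation and assumptions are those of Section 3.1. Put $\hat z_j=\sqrt n\,x_j^T\varepsilon^\circ/\|\varepsilon^\circ\|$.

**Proposition B.1.** *With high probability the following hold. For all $i,j$ and all vectors $v,v'$,*

$$
\big|\|x_j\|-1\big|\le\delta,\qquad|J_{ij}|\le\delta/\sqrt K,\qquad|v^TJv'|\le\delta\|v\|_K\|v'\|_K. \tag{B.1}
$$

*Next,*

$$
\big|\|\varepsilon\|^2-n\big|\le\sqrt{nL},\qquad\big|\|\varepsilon^\circ\|^2-\|\varepsilon\|^2\big|\lesssim s,\qquad\|z\|_\infty\le2L, \tag{B.2}
$$

*and for $j\notin S_*\setminus S_\circ$ we have $z_j=\{1+O(\delta)\}\hat z_j$ and $|\hat z_j|\le2\sqrt L$. Finally, for all $x\in[L^3,p/L]$,*

$$
\sum_{j\notin S_*}e^{\hat z_j^2/2}\le pL,\qquad\#\Big\{j\notin S_*:\frac px\le e^{\hat z_j^2/2}\le\frac{4p}x\Big\}\ge\frac xL. \tag{B.3}
$$

*Proof.* The first two bounds in (B.1) follow from Gaussian tail bounds. The usual restricted isometry estimate [2] shows that all principal submatrices of $J$ of order $2K$ have norm at most $C\sqrt{KL/n}$. Split a vector $v$ into blocks of $K$ coordinates in decreasing order of magnitude. The Euclidean norms of the blocks sum to at most $\|v\|_K$, which gives the third bound.

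We have $\varepsilon^\circ=\varepsilon+X(\beta^*-\beta^\circ)$ and $\|\beta^*-\beta^\circ\|^2\le sL^2$, which gives the norm bounds in (B.2). The columns outside $S_*\setminus S_\circ$ are independent of $\varepsilon^\circ$, so their $\hat z_j$ are i.i.d. standard normal. For $j\in S_*\setminus S_\circ$, the column $x_j$ is independent of $\varepsilon^\circ-x_j\beta_j^*$, so $|z_j|\le\|x_j\|L+C\sqrt L$.

The mean of $e^{\hat z_j^2/2}\mathbf 1\{|\hat z_j|\le2\sqrt L\}$ is $O(\sqrt L)$, and Markov's inequality gives the first part of (B.3). For $2\le x'\le p$, the probability that $x'\le e^{\hat z_j^2/2}\le2x'$ is at least $c/(x'\sqrt L)$. Chernoff's bound and a union bound over dyadic $x'$ give the second part. ∎

Let $R(\beta,\sigma)=\varphi_{\sigma^2}(y-X\beta)/\varphi_1(\varepsilon)$ and $Z=\int R\,d\Pi$. For each fixed $(\beta,\sigma)$, $R$ has expectation 1 over the data.

The matrix $\Sigma=I+\tau^2X\operatorname{diag}(\lambda_j^2)X^T$ satisfies $\det\Sigma\le\prod_j(1+u_j^2)$, by Hadamard's inequality. It also satisfies $y^T\Sigma^{-1}y=\min_\beta\{\|y-X\beta\|^2+\sum_j\beta_j^2/(\tau\lambda_j)^2\}$. Hence, for every $\tilde\beta$,

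$$
\int R\,d\Pi(\cdot\mid\lambda,\tau,\sigma)\ge R(\tilde\beta,\sigma)\prod_j(1+u_j^2)^{-1/2}\exp\Big(-\frac{\tilde\beta_j^2}{2\sigma^2\tau^2\lambda_j^2}\Big). \tag{B.4}
$$

Take $\tilde\beta=\beta^*$ and integrate over $\lambda$. Each $j\notin S_*$ contributes at least $1/(1+\tau_j)$. Each $j\in S_*$ contributes at least $p^{-C}$, from the range $p^{A+1}\le\lambda_j\le2p^{A+1}$. So for $1/p\le\tau\le1$ and $|w-1|\le1/2$,

$$
\int R\,d\Pi(\cdot\mid\tau,\sigma)\ge\exp[-C\{sL+p\tau+n(w-1)^2\}]. \tag{B.5}
$$

Integrating over $\tau\in[\tau_*,2\tau_*]$ and $|w-1|\le n^{-1/2}$ gives $Z\ge e^{-CsL}$.

**Proposition B.2.** *There is a constant $C_1$ such that, with high probability, $Z\le p$ and:*

1. *$\pi\{p\tau+n(w-1)^2>mL^{C_1}\}\le e^{-cm}$ for $m\in\{sL^2,m_0\}$;*
2. *$\mu(N>x)\le\exp(-x/L^{C_1+1})$ for $x\in\{K_1,K\}$ and all $(\tau,w)\in\mathcal R$.*

*Proof.* Markov's inequality gives $Z\le p$. For $sL^2\le m\le K$, let $\mathcal T_m$ be the event that

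$$
\#\{j:|\xi_j|\ge p/m\}\ge c_1m,\qquad\sum_j\min(m|\xi_j|/p,1)\le mL^2 .
$$

Under $\Pi$ the $\xi_j$ are i.i.d. and independent of $(\tau,\sigma)$, and $\Pi(|\xi_j|\ge x)$ is of order $1/x$ for $x\ge1$. For a small constant $c_1$, Chernoff's bound gives $\Pi(\mathcal T_m^c)\le e^{-cm}$.

Put $\Delta=\beta-\beta^\circ$. We claim that, on $\mathcal T_m$,

$$
R>e^{-m}\quad\Longrightarrow\quad\|\Delta\|_1+\|\Delta\|_2^2+p\tau+n(w-1)^2\le mL^{C_1}. \tag{B.6}
$$

Let $t=\sigma\tau p/m$. At least $c_1m/2$ coordinates of $\Delta$ have absolute value at least $t$, so $t\le C\|\Delta\|_2/\sqrt m$. At most $mL^2$ coordinates of $\beta$ have absolute value at least $t$, and the others have $\ell_1$ norm at most $mL^2t$. Consequently,

$$
\|\Delta\|_1+\sigma\tau p\le CL^2\sqrt m\,\|\Delta\|_2. \tag{B.7}
$$

By (B.1) and (B.2), $\|X\Delta\|^2\ge\|\Delta\|_2^2/2$ and $|\varepsilon^{\circ T}X\Delta|\le CL^3\sqrt m\|\Delta\|_2$. Hence $\|y-X\beta\|^2\ge\|\varepsilon\|^2+\|\Delta\|_2^2/4-\tilde O(m)$. If $R>e^{-m}$, it follows that

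$$
n(w-1-\log w)+w\|\Delta\|_2^2/4\le|w-1|\sqrt{nL}+(1+w)\tilde O(m).
$$

The term $\tilde O(m)$ is $o(n)$, so this forces $|w-1|\le1/2$. It then gives $n(w-1)^2+\|\Delta\|_2^2\lesssim m$. With (B.7) this proves (B.6), and the exponent $C_1$ does not depend on $C_2$ or $D$.

By Markov's inequality, $\int_{\mathcal T_m^c}R\,d\Pi\le pe^{-cm}$ with high probability. Part 1 follows from (B.6) and $Z\ge e^{-CsL}$.

For part 2, take $m=x/(8L^{C_1})$. On $\mathcal R$, the event $\{N>x\}$ is contained in $E=\{\|\Delta\|_1+\|\Delta\|_2^2>mL^{C_1}\}$, which depends on $\beta$ only. Round $\sigma\tau$ and $w$ down to powers of $1+1/p$. This reduces the prior density of $\beta$, and the value of $R$, by at most constant factors. There are at most $p^C$ rounded values. Applying (B.6) and Markov's inequality at each of them shows that, with high probability,

$$
\int_ER\,d\Pi(\cdot\mid\tau,\sigma)\le p^Ce^{-cm}\quad\text{throughout }\mathcal R .
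$$

By (B.5), the normalizing constant of $\mu$ is at least $\exp(-Cm_0L^{C_1})$. Since $m\ge m_0L^{C_1+1}/8$, part 2 follows. ∎
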